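\documentclass[twocolumn,prl,amsmath,amssymb]{revtex4}
\newcommand{\eps}{\varepsilon}
\newcommand{\pv}{\phi_{\rm v}}
\newcommand{\eP}{\eta_{\rm P}}
\newcommand{\ecp}{\eta_{\rm cp}}
\newcommand{\eopt}{\eta_{\rm opt}}

\begin{document}

\title{Optimal Percolation Threshold of Segregated Composites at Large Size Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive rigorous results for the percolation threshold of conducting spheres, each with a hard core and a penetrable shell, confined to the voids between overlapping insulating spheres. Simulations show a minimum of the threshold as a function of segregation, which was expected to disappear as the ratio $\eps$ of connection distance to inclusion radius tends to zero. We prove that its depth stays bounded away from zero whenever the connection distance is at least two core diameters. The upturn occurs in a layer of width $\eps\sqrt{\ln(1/\eps)}$ next to the void percolation point. Deep in this layer, the critical volume fraction of the cores tends to $\pi/\sqrt{18}$ times the critical void fraction. For vanishing cores, the optimal threshold converges to the product of the void and homogeneous thresholds, and we find the shape of the upturn up to constant factors.
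\end{abstract}
\maketitle

A conductor-insulator composite starts to conduct when its filler forms a cluster of macroscopic size. The amount of filler required depends strongly on the microstructure \cite{torquato}. It becomes small in segregated composites, where large insulating grains confine the filler to the space between them. It is then natural to ask how low the threshold can be made, and at which degree of segregation.

A first answer comes from the picture of double percolation \cite{double}: the filler must percolate in its host region, the host region must itself percolate, and the two thresholds multiply. This heuristic rule ignores that a barely percolating host has constrictions narrower than any fixed length. Johner, Grimaldi, Maeder, and Ryser \cite{johner} simulated a continuum model with size ratios up to $12$ and found that the threshold passes through a minimum. They attributed the upturn to narrow necks, and inferred from their data that the minimum disappears when the shell becomes thin compared with the inclusions.

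Later work on this model addressed the tunneling conductivity, by simulation and effective medium theory \cite{nigro}. Without hard cores the filler is a Cox process. For such processes Hirsch, Jahnel, and Cali \cite{hjc} gave criteria for a nontrivial threshold and studied the limit of small connection distance in a fixed environment. This is the closest rigorous precedent. The optimum, however, requires estimates that are uniform as the voids become critical, and we know of no derivation of its value or of the upturn.

In this Letter we obtain such estimates. We show that the minimum moves toward maximum segregation as the size ratio grows, but does not become shallow, because the necks force the filler to close packing. We find the width of the upturn, prove the product rule for the optimum when the cores are negligible, and bound the optimum and the maximum segregation at finite size ratio.

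We use the model of Ref.~\cite{johner}. Insulating spheres of diameter $\sigma_2$ are centered on a Poisson process $\Xi$ of density $\rho_2$ in $\mathbb R^3$. Conducting spheres of diameter $\sigma_1$ overlap neither these nor each other, and two of them are joined by a bond (a straight segment) if their centers are within distance $\sigma_1+d$. We take $(\sigma_1+\sigma_2)/2$ as the unit of length and set
\begin{equation}
\eps=\frac{2(\sigma_1+d)}{\sigma_1+\sigma_2},\quad
\kappa=\frac{\sigma_1}{\sigma_1+d},\quad u=\frac{4\pi}{3}\rho_2 .
\end{equation}
Let $V_r$ be the set of points farther than $r$ from $\Xi$. The conducting centers lie in $V=V_1$, whose volume fraction is $e^{-u}=(1-\phi_2)^{(1+\sigma_1/\sigma_2)^3}$, where $\phi_2$ is that of the insulating spheres. There is a $u_c\in(0,\infty)$ such that $V_r$ almost surely has an unbounded component if $ur^3<u_c$, and none if $ur^3>u_c$ \cite{void}. We write $\pv=e^{-u_c}$, and $\eP$ for the critical reduced density of freely overlapping spheres. The published estimates $\pv\simeq0.0301$ and $\eP\simeq0.3419$ \cite{numbers} are not used in any proof.

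A state is a translation-invariant joint law of the two species in which, given $\Xi$, the conducting centers form a hard-sphere Gibbs process in $V$ at some activity $z$. States exist for all $u$ and $z$, as limits of translation averages of finite-volume ones, and we do not assume uniqueness. With $\rho_1$ the conducting number density, put $\eta_1=\pi\eps^3\rho_1/6$ and $\zeta=\pi\eps^3z/6$. The threshold $\eta_1^c(u)$ is the infimum of $\eta_1$ over the states having an infinite cluster with positive probability. Maximum segregation is $u^*=\sup\{u:\eta_1^c(u)<\infty\}$, and the optimum is $\eopt=\inf_u\eta_1^c(u)$.

Our method combines coarse graining with differential inequalities. Below, $c$ and $C$ are positive absolute constants that may change from line to line. Besides the Harris and Poincar\'e inequalities and the Russo and Mecke formulas for Poisson processes \cite{last}, we use three known facts.

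(a) The conducting centers can be realized as a subset of $Y\cap V$, where $Y$ is a Poisson process of density $z$ independent of $\Xi$ \cite{georgii}. For $\kappa=0$ they equal $Y\cap V$, and $\eta_1=e^{-u}\zeta$.

(b) If each site of $\mathbb Z^3$ is bad with conditional probability at most $q$, given all sites beyond a fixed range, then the bad sites are dominated by independent ones of density $Cq^{1/C}$ \cite{lss}.

(c) There is a $p_0<1$ such that, in site percolation at density $p_0$, a cube of side $2n\ge C$ contains a cluster with more than $3/4$ of its sites, except with probability $e^{-cn^2}$ \cite{dp}.

We also need a reference density for the homogeneous fluid. For a cubic block $Q$ of side $L\eps$, let $kQ$ be the concentric cube $k$ times larger. Call $Q$ good if it contains a chain of bonds of diameter at least $L\eps/4$, and all such chains in $3Q$ are connected within $5Q$. Chains of this size in adjacent good blocks are then connected. Call $\zeta$ robust if, for some $L\ge1$, the Gibbs measure in $7Q$ without inclusions makes $Q$ good with probability at least $1-q_0$ under every boundary condition. Here $q_0$ is a constant for which (b) yields good blocks of density $p_0$. Let $\eta_b(\zeta)\le\zeta$ be the reduced bulk density, given by the right derivative of the pressure in $\ln z$. We define
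\begin{equation}
\eta_-=\frac{\eP}{1+8\kappa^3\eP},\qquad
\eta_+=\inf_{\zeta\ {\rm robust}}\eta_b(\zeta).
\end{equation}
Close packing \cite{hales} corresponds to $\ecp=\pi/(\sqrt{18}\,\kappa^3)$, with $\ecp=\infty$ for $\kappa=0$. These three numbers depend only on $\kappa$.

Our first result holds at finite size ratio. For all $\kappa$ and all $\eps<2$,
\begin{equation}
\label{finite}
u^*\le\frac{u_c}{(1-\eps^2/4)^{3/2}},\qquad \eta_1^c(u)\ge e^{-u}\eta_- .
\end{equation}
For $\kappa=0$ we also have $u^*\ge u_c$, and $\eta_1^c$ is continuous on $[0,u^*)$ and diverges at $u^*$. Its minimum is thus attained strictly before maximum segregation.

The main result concerns the limit $\eps\to0$ at fixed $\kappa\in[0,1/2]$, that is, $d\ge\sigma_1$. We let $u$ depend on $\eps$ and put
\begin{equation}
w=1-u/u_c,\qquad \delta=\eps\sqrt{\ln(1/\eps)} .
\end{equation}
There are two regimes:
\begin{align}
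&\eta_-\le e^{u}\eta_1^c\le\eta_++o(1)&&\text{if } w/\delta\to+\infty,\label{bulk}\\
&\eta_1^c\to\pv\,\ecp&&\text{if } w/\delta\to0,\ w\ge C\eps.\label{layer}
\end{align}
In Eq.~\eqref{layer} the threshold is finite for each small $\eps$, so this regime comes before maximum segregation. The constants obey
\begin{equation}
\label{const}
\eta_+<\ecp,\qquad \lim_{\kappa\to0}\eta_\pm=\eta_\pm\big|_{\kappa=0}=\eP .
\end{equation}
The optimum satisfies
\begin{equation}
\label{opt}
\pv\eta_--o(1)\le\eopt\le\pv\eta_++o(1),
\end{equation}
and every choice of $u$ with $\eta_1^c(u)\le\eopt+o(1)$ has $\liminf w/\delta>0$.

Beyond its minimum the threshold therefore rises by at least $\pv(\ecp-\eta_+)>0$ in the limit. The upturn becomes narrow but does not fade, which corrects the extrapolation of Ref.~\cite{johner} at fixed $d/\sigma_1$. For small $\eps$ the minimum lies below the homogeneous threshold whenever $\pv\eta_+<\eta_1^c(0)$. Since $\pv<1$, Eqs.~\eqref{finite} and \eqref{const} prove this inequality for all sufficiently small $\kappa$. For $d=\sigma_1$ it follows from published numerical values, because $\pv\eta_+<\pv\ecp\simeq0.178$ while $\eta_1^c(0)\simeq0.320$ \cite{johner}.

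For $\kappa=0$ the bounds coincide. The minimizer tends to $u_c$, and
\begin{equation}
\label{product}
\lim_{\eps\to0}\eopt=\pv\,\eP\simeq0.0103 .
\end{equation}
Moreover, for small $\eps$ and $C\eps^2\le w\le1$,
\begin{equation}
\label{shape}
c\Big[1+\frac{\eps^2}{w^2}\ln\frac{w}{\eps^2}\Big]\le\eta_1^c\le
C\Big[1+\frac{\eps^2}{w^2}\ln\frac1\eps\Big].
\end{equation}
Thus $\eta_1^c$ is of order $1+(\delta/w)^2$ throughout $\eps^\beta\le w\le1$, for any fixed $\beta<2$.

We begin the proofs with Eq.~\eqref{finite}. For points $x,y,p$ and $0\le\lambda\le1$,
\begin{align}
|\lambda x+(1-\lambda)y-p|^2={}&\lambda|x-p|^2+(1-\lambda)|y-p|^2\nonumber\\
&-\lambda(1-\lambda)|x-y|^2 .\label{chord}
\end{align}
Every bond therefore lies in $V_{r_0}$, where $r_0^2=1-\eps^2/4$. An infinite cluster requires $ur_0^3\le u_c$, which is the first bound. By (a) it also requires $\zeta\ge\eP$. In a Gibbs state $\rho_1/z$ is the probability that a particle can be inserted at the origin, which is at least $e^{-u}-4\pi\sigma_1^3\rho_1/3$. Hence $\eta_1\ge e^{-u}\zeta/(1+8\kappa^3\zeta)$, and the second bound follows.

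We turn to the decreasing branch of the threshold. Let $0<w\le1$ and $b=w/6$, and divide space into cubic tiles of side $1/2$. Suppose that tiles are marked independently of $\Xi$, with a fixed range of dependence, each with probability at most $(cw)^C$. We claim that $V_{1+b}$ almost surely contains an unbounded connected open set $U$ that avoids all marked tiles.

To see this, let $\Xi'$ be a Poisson process of extra inclusions that raises $u$ by $u_cw/2$. It occupies the tiles independently, each with probability at least $cw$. By (b) we can couple it to the marks, independently of $\Xi$, so that every marked tile contains a point of $\Xi'$. The unit ball around that point covers the tile. Since $(1-w/2)(1+b)^3<1$, the points farther than $1+b$ from $\Xi\cup\Xi'$ still percolate, which proves the claim.

Now let $\zeta$ be robust, and divide space into blocks of side $L\eps$. Call $Q$ open if it is good or if $7Q\not\subset V$. Given $\Xi$, the Gibbs property and (b) show that the open blocks dominate site percolation at density $p_0$. This site percolation has the same law for every $\Xi$, so it is independent of $\Xi$. Put $n=\lfloor b/(20L\eps)\rfloor$. A cell is a cube of $(2n)^3$ blocks with corners on the grid of spacing $n$ blocks. Mark every tile that meets a cell in which the cluster described in (c) is missing. A tile is marked with probability at most
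\begin{equation}
\label{mark}
C\eps^{-3}e^{-cn^2}.
\end{equation}
For $w\ge CL\delta$ and small $\eps$ this is small enough for $U$ to exist.

The cubes of the coarse grid that meet $U$ form an infinite face-connected set. Assign to each of them the cell with the same lowest corner. Each such cell contains its large cluster. Neighboring cells share half of their blocks, so their clusters intersect. A cell with a margin of three blocks has diameter $\sqrt3(2n+6)L\eps\le b$, so it lies in $V$, and its open blocks are good. We conclude that
\begin{equation}
\label{perc}
\zeta\text{ robust},\ \ w\ge CL\delta\ \ \Longrightarrow\ \ \text{percolation}.
\end{equation}

Robust activities exist in two ranges. For $\kappa=0$ and $\zeta>\eP$, blocks are good with probability tending to one as $L\to\infty$ \cite{penrose}. The hard-sphere measure in $7Q$ is the Poisson measure conditioned on the absence of overlaps. At fixed $L$ and $\zeta$, the probability of this condition tends to one as $\kappa\to0$, uniformly in the boundary condition. Thus every $\zeta>\eP$ is robust for all small $\kappa$. Since $\eta_b(\zeta)\le\zeta$, this gives the upper bounds needed for the second part of Eq.~\eqref{const}. The lower bound $\eta_+\ge\eta_-$ will follow from Eq.~\eqref{bulk}.

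For $0<\kappa\le1/2$ all large $\zeta$ are robust with $L=100$ (see Ref.~\cite{aristoff} for percolation of hard disks at high activity). Condition on the particles outside a ball of radius $0.005\sigma_1$. If none is within $1.005\sigma_1$ of its center, the ball is empty with probability $1/(1+cz\sigma_1^3)$. By a union bound over a fine grid, every point of $6Q$ is within $1.01\sigma_1$ of a particle, with probability tending to one as $\zeta\to\infty$ under every boundary condition.

On this event, follow a segment in $3Q$ through the Voronoi cells of the particles. The intersection of two consecutive cells is a bounded convex polytope. Any of its vertices is the center of a sphere of radius at most $1.01\sigma_1$ through the two particles and a third one. If one of the three were farther than $2\sigma_1$ from both others, those two would lie within $\sqrt{2.02^2-4}\,\sigma_1<0.3\sigma_1$ of its antipode, and would overlap. As $\eps\ge2\sigma_1$, the three are connected. Any two particles in $3Q$ are therefore joined by a chain within $2\eps$ of the segment between them, and $Q$ is good.

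As $\zeta\to\infty$ at fixed $\eps$, the density of the dominated site percolation can thus be taken to one, and the probability of a mark to zero. The proof of Eq.~\eqref{perc} then needs only $n\ge1$. Hence $\eta_1^c<\infty$ for $w\ge C\eps$.

We next convert activities into concentrations. For fixed $\kappa$, bounded $u$, and $\eps\to0$, all states satisfy
\begin{equation}
\label{dens}
\begin{aligned}
&e^u\eta_1\le\eta_b(\zeta)+o(1)&&\text{if $\zeta$ is fixed},\\
&e^u\eta_1\to\ecp&&\text{if $\zeta\to\infty$}.
\end{aligned}
\end{equation}
This is immediate for $\kappa=0$. For $\kappa>0$ take a cube of side $M\eps$. It lies in $V$ with probability at least $e^{-u(1+M\eps)^3}$, meets $V$ with probability at most $e^{-u(1-M\eps)^3}$, and holds a bounded number of particles. Up to $o(1)$, $e^u\eta_1$ is therefore an average, over boundary conditions, of the mean concentration in a cube without inclusions.

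The partition function of that cube lies between the free ones for sides $M\eps-2\sigma_1$ and $M\eps$. Its logarithm per unit volume is convex in $\ln z$ and tends to the pressure as $M\to\infty$, uniformly in the boundary condition \cite{ruelle}. Its derivative is the mean density, which increases with $z$ and asymptotically lies between the one-sided derivatives of the pressure. This gives the first line of Eq.~\eqref{dens}. Small displacements of a slightly dilated close packing show that the slope of the pressure tends to the close-packing density as $z\to\infty$. No configuration exceeds that density as $M\to\infty$, so the second line follows.

Ginibre's inequality \cite{ginibre} states that the variance of the particle number is at least its mean divided by $1+8\kappa^3\zeta$. The pressure is thus strictly convex in $\ln z$, and $\eta_b(\zeta)<\ecp$ for every finite $\zeta$. Hence $\eta_+<\ecp$. Equations~\eqref{finite}, \eqref{perc}, and \eqref{dens} now give Eq.~\eqref{bulk}, and Eq.~\eqref{const} is proved as well.

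Two other choices of marks give the upper bound in Eq.~\eqref{shape}. Let $\kappa=0$. For $w\ge C\eps$ use blocks of side $\eps/3$, open when they contain a point of $Y$. Points in adjacent blocks are within distance $\eps$. There is a constant $\zeta_1$ at which blocks are open with probability $p_0$, and $Y$ contains $\lfloor\zeta/\zeta_1\rfloor$ independent processes of that activity. For $\zeta\ge\zeta_1$, Eq.~\eqref{mark} thus improves to $C\eps^{-3}e^{-c\zeta n^2}$. Percolation follows when $\zeta\ge C[1+(\delta/w)^2]$.

For smaller $w$ put $\ell=\min(\eps/4,\sqrt b)$ and $t=\min(\eps/4,b/2)$. Mark a tile if some segment of length $\ell$ starting in it has no point of $Y$ within distance $t$. All such segments are approximated to within $t/2$ by $Ct^{-5}$ of them, so a mark has probability at most $Ct^{-5}e^{-\pi zt^2\ell/4}$. Inscribe polygons of side $\ell$ in paths of $U$ that run from a fixed point to arbitrary distances. By Eq.~\eqref{chord} their sides lie in $V_{1+b/2}$. Each side therefore has a point of $Y\cap V$ within distance $t$, and consecutive such points are within $2\ell+2t\le\eps$. For $\eps^2\le w\le C\eps$ we have $zt^2\ell\ge c\zeta w^2/\eps^2$, so $\zeta\ge C(\delta/w)^2$ again suffices. For any $\eps<2$ and $w>0$ a large enough $\zeta$ suffices, which proves $u^*\ge u_c$.

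We now come to the upturn. We show that, for every $\kappa$ and for $C\eps^2\le w\le c$, no state with $u\ge u_c(1-w)$ percolates if
\begin{equation}
\label{block}
\zeta\le c\,\frac{\eps^2}{w^2}\ln\frac{w}{\eps^2}.
\end{equation}
A neck of width $w$ has length of order $\sqrt w$ \cite{feng}, and a single gap of length $\eps$ in the filler cuts it, as in a thin strip \cite{strips}. The logarithm comes from the number of places where the gap can occur. Some necks stay open, and the main task is to show that they cannot restore percolation. By (a) and monotonicity in $\Xi$, it suffices to treat the particles $Y\cap V$ at $u=u_c(1-w)$.

Call a closed triangle $T$ with vertices $p_1,p_2,p_3\in\Xi$ a gate if its circumradius $a$ is at most $1+w$. If paths from the unit ball reach arbitrary distances while avoiding all gates, then $V_{1+w}$ percolates. This is a form of Kerstein's duality \cite{kerstein}. Indeed, the Delaunay tetrahedra met by such a path are linked through faces that the path meets. These faces have circumradius above $1+w$, so their dual Voronoi edges lie in $V_{1+w}$.

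Let $o$ be the circumcenter of a gate $T$. For a convex combination $x=\sum_j\lambda_jp_j$ we have $\sum_j\lambda_j|x-p_j|^2=a^2-|x-o|^2$. Since bonds lie in $V_{r_0}$, a bond can meet $T$ at $x$ only if
\begin{equation}
\label{center}
|x-o|^2<a^2-r_0^2\le4w .
\end{equation}
Fix a small $\alpha>0$, and assume $\eps\le\sqrt w\le\alpha/6$. Use coordinates $(y,h)$ centered at $o$, with $y$ in the plane of $T$ and $h$ normal to it. Put $N=\lfloor\sqrt w/\eps\rfloor-1$, and consider on each side of $T$ the $N$ slices
\begin{equation}
|y|\le4w/\alpha,\quad k\eps<\pm h\le(k+1)\eps,\quad 1\le k\le N .
\end{equation}
Call $T$ leaky if $a\ge r_0$ and at least one of the following holds: $o$ is within $\alpha a$ of the boundary of $T$, or all the slices on one side contain points of $Y$.

An infinite cluster can meet only leaky gates. Suppose that a bond meets a gate that is not leaky. By Eq.~\eqref{center}, $a>r_0>3/4$ and $o$ is within $2\sqrt w<\alpha a$ of $T$. Thus $T$ contains the disk of radius $\alpha a$ around $o$, and $\max_j y\cdot p_j\ge\alpha a|y|$ for every $y$. A point $(y,h)\in V$ is farther than $1$ from each $p_j$, so
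\begin{equation}
\tfrac32\alpha|y|\le2\max_j y\cdot p_j<3w+h^2+|y|^2 .
\end{equation}
Within the cylinder $|y|\le\alpha/2$, $|h|\le\sqrt w$, the set $V$ is therefore confined to the tube $|y|<4w/\alpha$. The ends of the bond lie in the cylinder, by Eq.~\eqref{center}, and have $|h|\le\eps$. They are thus in the tube, between two empty slices. A step of length at most $\eps$ from that part of the tube stays in the cylinder, hence in the tube, and cannot pass an empty slice. The cluster is finite.

Leaky gates are rare. By the Mecke formula and scaling, triangles of circumradius below $a$ have density proportional to $\rho_2^3a^6$, and their shape is independent of their circumradius. Those with $r_0\le a\le1+w$ have density at most $Cw$. The fraction $\mu(\alpha)$ with $o$ within $\alpha a$ of the boundary tends to zero with $\alpha$, since only right triangles have $o$ on the boundary.

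A slice contains on average $96\zeta w^2/(\alpha\eps)^2$ points of $Y$. Suppose that this is at most $\frac12\ln N$. Then a given side has no empty slice with probability at most $(1-N^{-1/2})^N\le e^{-\sqrt N}$. For all $u\le u_c$, the probability that a tile contains the circumcenter of a leaky gate is thus at most
\begin{equation}
\label{gamma}
\gamma=Cw\big[\mu(\alpha)+e^{-\sqrt N}\big].
\end{equation}

To show that leaky gates shift the critical value of $u$ by at most $C\gamma$, we compare derivatives in the manner of Aizenman and Grimmett \cite{ag}. Keep $w$ fixed and let $u$ vary in $[u_c/2,u_c]$. Switch on each tile independently with probability $s$. Let $O$ be the union of the balls of radius $1/2$ around $\Xi$ and of all gates, except the leaky gates whose circumcenter is in a switched-on tile. Leakiness depends only on the triangle and on $Y$, so $O$ increases with $\Xi$. Let $\theta(u,s)$ be the probability that a path from the unit ball to distance $R$ avoids $O$.

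Let $B_i$ be the ball of radius $5$ around the center of tile $i$. Let $A_i$ be the event that some such path avoids $O\setminus B_i$ but none avoids $O\cup B_i$. The switch at $i$ matters only if $A_i$ occurs and the tile contains the circumcenter of a leaky gate. The latter event depends on $\Xi$ and $Y$ within distance $2$ of the center. A gate together with its slices has diameter below $3$, so $A_i$ does not depend on that region. Hence
\begin{equation}
\label{ds}
\partial_s\theta\le\gamma\sum_iP(A_i).
\end{equation}

Next condition on everything except the points of $\Xi$ in the concentric ball $\Lambda_i$ of radius $8$. Let $f$ be the indicator that a path avoids $O$. If $A_i$ has positive conditional probability, then $f=1$ when $\Lambda_i$ is empty, because emptying it leaves a subset of $O\setminus B_i$. So $P(f=1)\ge c$.

The event that no path avoids $O\cup B_i$ is increasing in $\Xi$ and contains $A_i$. The event that the balls of radius $1/2$ cover $B_i$ is also increasing, and has probability at least $c$. Together they force $f=0$, so Harris' inequality gives $P(f=0)\ge cP(A_i)$. By the Poincar\'e inequality,
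\begin{equation*}
P(A_i)\le C\,{\rm Var}f\le C\!\int_{\Lambda_i}\!P(\text{adding $x$ changes $f$})\,dx .
\end{equation*}
We remove the conditioning, sum over $i$, and apply Russo's formula. With Eq.~\eqref{ds} this yields $\partial_s\theta\le-C_1\gamma\,\partial_u\theta$, where $C_1$ is an absolute constant. Integration gives
\begin{equation}
\label{shift}
\theta(u,1)\le\theta(u-C_1\gamma,0).
\end{equation}

Now choose $\alpha$ small and require $w/\eps^2$ large, so that Eq.~\eqref{gamma} gives $C_1\gamma\le u_cw$. With $\alpha$ so fixed, our assumption on the slices follows from Eq.~\eqref{block}. At $u=u_c(1-w)$ we have
\begin{equation*}
(u-C_1\gamma)(1+w)^3\ge u_c(1-2w)(1+w)^3>u_c .
\end{equation*}
At $s=0$ the set $O$ contains all gates, so the right side of Eq.~\eqref{shift} tends to zero as $R\to\infty$. At $s=1$ the bonds of any infinite cluster avoid $O$. There is thus no infinite cluster, as claimed.

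The asymptotic statements now follow. Equation~\eqref{block}, together with $\zeta\ge\eP$, gives the lower bound in Eq.~\eqref{shape}. Suppose next that $\limsup w/\delta\le0$ and $u\le u^*$, so that $u\to u_c$ by Eq.~\eqref{finite}. Applying Eq.~\eqref{block} with $\max(w,\eps)$ in place of $w$ shows that percolating states must have $\zeta\to\infty$. By Eq.~\eqref{dens} their concentration tends to $\pv\ecp$. This proves Eq.~\eqref{layer}.

The lower bound in Eq.~\eqref{opt} follows from Eq.~\eqref{finite}, and the upper bound from Eq.~\eqref{bulk} with $w=\sqrt\delta$. As $\eta_+<\ecp$, no subsequence of near-minimizers can have $\limsup w/\delta\le0$. For $\kappa=0$ we obtain Eq.~\eqref{product}, and the bound $\eta_1^c\ge e^{-u}\eP$ forces the minimizer to tend to $u_c$.

It remains to prove continuity and divergence for $\kappa=0$ at every $\eps<2$. A similar divergence is known in continuum AB percolation \cite{ab}. Put $m=4\pi z/3$, and let $\psi(u,m)$ be the probability of a chain from the unit ball to distance $R$. An inclusion added at $x$ deletes the particles in the unit ball $B$ around $x$. Condition on $\Xi$ and on $Y\setminus B$, and let $f$ be the indicator of a chain. The deletion matters only if $f=1$, while $f$ would vanish with $B$ empty. In the latter case $P(f=0)\ge e^{-m}$, so
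\begin{equation*}
P(f=1)\le e^m{\rm Var}f\le ze^m\!\int_B\!P(y\text{ is pivotal})\,dy .
\end{equation*}
Integrating over $x$ gives $-\partial_u\psi\le me^m\partial_m\psi$.

Let $E(m)=\int_m^\infty e^{-v}dv/v$. Percolation then persists as $m$ increases along a curve of constant $u+E(m)$. The critical value $m_c(u)>0$ is nondecreasing, so for $u<u'$,
\begin{equation}
0\le E(m_c(u))-E(m_c(u'))\le u'-u ,
\end{equation}
with $E(\infty)=0$. Thus $E(m_c(u))$ is continuous and vanishes at $u^*$. Since $\eta_1^c=e^{-u}\eps^3m_c/8$, both assertions follow.

We close with the scope of these results for real composites. Equation~\eqref{finite} applies directly at accessible size ratios. For $d=\sigma_1$ and $\sigma_2/\sigma_1=12$ it places maximum segregation below $\phi_2\simeq0.943$, close to the lower estimate $0.936$ given by the void criterion of Ref.~\cite{johner}. Equation~\eqref{product} says that, for small cores and very large inclusions, segregation lowers the threshold by a factor $1/\pv\simeq33$ and no more. Equation~\eqref{layer} says that excess segregation raises the critical core volume fraction to $\pv\pi/\sqrt{18}\simeq2.2\%$, whatever the ratio $d/\sigma_1\ge1$. The approach to this limit may be very slow, and we have not estimated the size ratio at which it sets in.

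For finite cores we have bracketed the optimum without identifying it. One expects $\eta_+=\eta_1^c(0)$, which we have not proved. For $d=\sigma_1$ this equality would narrow Eq.~\eqref{opt} to the range $0.0077$--$0.0096$. For $d<\sigma_1$, Eqs.~\eqref{finite} and \eqref{block} remain valid, and so do Eqs.~\eqref{bulk} and \eqref{opt} if a robust activity exists. The limit $d\to0$ at fixed $\sigma_2/\sigma_1$ is not treated here.

\begin{thebibliography}{99}

\bibitem{torquato}
S. Torquato, \textit{Random Heterogeneous Materials} (Springer, New York, 2002).

\bibitem{double}
M. Sumita \textit{et al.}, Colloid Polym. Sci. {\bf 270}, 134 (1992);
K. Levon, A. Margolina, and A. Z. Patashinsky, Macromolecules {\bf 26}, 4061 (1993).

\bibitem{johner}
N. Johner, C. Grimaldi, T. Maeder, and P. Ryser, Phys. Rev. E {\bf 79}, 020104(R) (2009); arXiv:0810.3153.

\bibitem{nigro}
B. Nigro, G. Ambrosetti, C. Grimaldi, T. Maeder, and P. Ryser, Phys. Rev. B {\bf 83}, 064203 (2011);
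B. Nigro, C. Grimaldi, and P. Ryser, arXiv:1201.4335.

\bibitem{hjc}
C. Hirsch, B. Jahnel, and E. Cali, \textit{Continuum percolation for Cox point processes}, arXiv:1710.11407.

\bibitem{void}
R. Meester and R. Roy, \textit{Continuum Percolation} (Cambridge University Press, 1996);
M. D. Penrose, arXiv:1706.02197.

\bibitem{numbers}
M. D. Rintoul, Phys. Rev. E {\bf 62}, 68 (2000);
C. D. Lorenz and R. M. Ziff, J. Chem. Phys. {\bf 114}, 3659 (2001).

\bibitem{last}
G. Last and M. Penrose, \textit{Lectures on the Poisson Process} (Cambridge University Press, 2017).

\bibitem{georgii}
H.-O. Georgii and T. K\"uneth, J. Appl. Probab. {\bf 34}, 868 (1997).

\bibitem{lss}
T. M. Liggett, R. H. Schonmann, and A. M. Stacey, Ann. Probab. {\bf 25}, 71 (1997).

\bibitem{dp}
J.-D. Deuschel and A. Pisztora, Probab. Theory Relat. Fields {\bf 104}, 467 (1996).

\bibitem{hales}
T. C. Hales, Ann. Math. {\bf 162}, 1065 (2005).

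\bibitem{penrose}
M. D. Penrose and A. Pisztora, Adv. Appl. Probab. {\bf 28}, 29 (1996);
M. Penrose, \textit{Random Geometric Graphs} (Oxford University Press, 2003), Chap.~10.

\bibitem{aristoff}
D. Aristoff, J. Appl. Probab. {\bf 51}, 235 (2014).

\bibitem{ruelle}
D. Ruelle, \textit{Statistical Mechanics: Rigorous Results} (Benjamin, New York, 1969), Chap.~3.

\bibitem{ginibre}
J. Ginibre, Phys. Lett. A {\bf 24}, 223 (1967).

\bibitem{feng}
S. Feng, B. I. Halperin, and P. N. Sen, Phys. Rev. B {\bf 35}, 197 (1987).

\bibitem{strips}
P. Balister, B. Bollob\'as, A. Sarkar, and S. Kumar, in \textit{Proceedings of MobiCom 2007} (ACM, New York, 2007), p.~75.

\bibitem{kerstein}
A. R. Kerstein, J. Phys. A {\bf 16}, 3071 (1983).

\bibitem{ag}
M. Aizenman and G. Grimmett, J. Stat. Phys. {\bf 63}, 817 (1991).

\bibitem{ab}
D. Dereudre and M. D. Penrose, \textit{On the critical threshold for continuum AB percolation}, arXiv:1712.04737.

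\end{thebibliography}
\end{document}
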